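\documentclass[11pt,reqno]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{The growth rate in Babai's edge-orbit problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite group $G$, let $m_e(G)$ be the least number of edge orbits of a graph whose automorphism group is isomorphic to $G$. Babai conjectured in 1981 that $m_e(G)$ is unbounded. Goodman confirmed this in 1993 with a lower bound of order $\sqrt{\log|G|}$, whereas Frucht's construction gives an upper bound of order $\log|G|$. We determine the correct exponent: the maximum of $m_e(G)$ over the groups of order at most $n$ is $(\log n)^{1-o(1)}$, and is at least of order $\log n/\log\log n$. For $p$-groups of class two with $p$ odd, we show that the exact order of growth is $(\log_p n)^{2/3}$. We also show that $m_e(G)$ is bounded on the groups with trivial Frattini subgroup.

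\emph{Keywords}: automorphism group; edge orbit; semiregular representation; $p$-group.

\emph{MSC2020}: 05C25, 20B25, 20D15.
\end{abstract}

\section{Introduction}

By a theorem of Frucht~\cite{Frucht}, every finite group is the automorphism group of a finite graph. A long line of work asks how symmetric this graph can be. On vertices, very few orbits are needed. Babai~\cite{Babai1974} showed that two suffice for all groups other than $C_3$, $C_4$ and $C_5$, and Du, Feng, Xia and Yang~\cite{DFXY} recently determined, for every $m\geq3$, the groups that are represented semiregularly by a regular graph whose $m$ vertex orbits are independent sets. The corresponding question for edges has a different answer.

\begin{definition}
For a finite group $G$, let $m_e(G)$ be the least number of orbits of $\Aut(\Gamma)$ on the edges of $\Gamma$, taken over all finite simple graphs $\Gamma$ with $\Aut(\Gamma)\cong G$. For $n\geq1$, let
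\[
M(n)=\max\{m_e(G)\mid |G|\leq n\}.
\]
\end{definition}

Let $d(G)$ be the least number of generators of $G$. Frucht's method gives $m_e(G)=O(d(G))$ for $G\neq1$, and so $M(n)=O(\log n)$. In 1981, Babai~\cite{Babai1981} conjectured that $M(n)$ is unbounded. Babai, Goodman and Lov\'asz~\cite{BGL} translated the question into group theory, and proved that $m_e(G)=O(k)$ whenever $G$ is generated by $k$ abelian subgroups. The conjecture was then proved by Goodman, using $p$-groups of class two and exponent $p$.

\begin{theorem}\label{ThmGoodman}
\emph{(Goodman~\cite{Goodman}; see also~\cite[Section~4]{Handbook})} There is a constant $c>0$ such that $m_e(G)>c\sqrt{\log|G|}$ for infinitely many finite groups $G$.
\end{theorem}

The analogous question for lattices was settled this year by Du, Lucchini, Morris and Spiga~\cite{DLMS}, who showed that $50$ orbits always suffice. For edge orbits, to our knowledge, neither of the two bounds above has been improved since 1993. They leave the following problem.

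\begin{problem}\label{Prob}
Which power of $\log n$ describes the growth of $M(n)$? In particular, is Goodman's bound sharp, that is, is $M(n)=O(\sqrt{\log n})$?
\end{problem}

Our main theorem solves Problem~\ref{Prob}: the exponent is $1$. Logarithms are to base $2$ unless another base is shown.

\begin{theorem}\label{ThmMain}
For all sufficiently large $n$,
\[
\frac{\log n}{41\log\log n}\leq M(n)\leq5\log n+13.
\]
In particular, $M(n)=(\log n)^{1-o(1)}$. The lower bound is witnessed by $2$-groups.
\end{theorem}

The new part of Theorem~\ref{ThmMain} is the lower bound. We do not determine whether the factor $\log\log n$ can be removed, but the next theorem explains why it appears. Define the \emph{depth} of a nontrivial $p$-group $G$ to be the least $D$ such that $G$ embeds in the group $1+J$ for some finite associative $\FF_p$-algebra $J$ with $J^{D+1}=0$. It exists because the augmentation ideal of $\FF_pG$ is nilpotent.

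\begin{theorem}\label{ThmDepth}
Let $G$ be a nontrivial $p$-group of depth $D$. Then $m_e(G)\leq260\,d(G)^{1-1/(2D)}+13$.
\end{theorem}

Thus $m_e(G)$ can be proportional to $d=d(G)$ only if $D$ is at least of order $\log d$. The groups behind Theorem~\ref{ThmMain} have $m_e(G)\geq(1/5-o(1))d$ and $D\leq\log d+O(1)$, so their depth is as small as possible up to a constant factor.

Goodman's bound is not sharp even for groups of class two, where we find the exact order of growth for odd $p$.

\begin{theorem}\label{ThmTwo}
Let $p$ be an odd prime.
\begin{enumerate}[\rm(a)]
\item Every $p$-group $G$ of class at most two satisfies $m_e(G)\leq260\,d(G)^{2/3}+13$.
\item For each integer $d\geq1$, there is a group $G$ of class at most two, exponent $p$ and order at most $p^{2d}$ such that $m_e(G)\geq(d^{2/3}-11)/17$.
\end{enumerate}
Consequently, the maximum of $m_e(G)$ over the $p$-groups of class at most two and order at most $p^\ell$ is $\Theta(\ell^{2/3})$ as $\ell\to\infty$, uniformly in $p$.
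\end{theorem}

Finally, a large value of $m_e(G)$ requires a nontrivial Frattini subgroup $\Phi(G)$. The following extends the boundedness result of~\cite{BGL} for direct products of simple groups. It applies in particular to all groups with no nontrivial abelian normal subgroup.

\begin{theorem}\label{ThmFrattini}
If $\Phi(G)=1$, then $m_e(G)\leq68$.
\end{theorem}

Section~\ref{SecApproach} sets up the method, in the form of three lemmas. Theorems~\ref{ThmFrattini}, \ref{ThmDepth} and~\ref{ThmTwo} are proved in Sections~\ref{SecFrattini}, \ref{SecUpper} and~\ref{SecTwo}, respectively. Theorem~\ref{ThmMain} is proved in Section~\ref{SecMain}, which depends only on Section~\ref{SecApproach}. All groups and graphs are finite.

\section{Approach}\label{SecApproach}

The graphs in our upper bounds are built with the key idea of~\cite{DFXY}. One takes a core whose automorphisms are under control and whose vertices lie in triangles, and attaches everything else without creating new triangles. Every automorphism then preserves the core, and is determined by its action there. We use this to impose subgroups and elements of $G$ as constraints, at a bounded cost in edge orbits for each. The description of $G$ by such constraints is due to Babai, Goodman and Lov\'asz~\cite{BGL}, and is also used in~\cite{DLMS}.

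\begin{notation}
An element $s$ of a group is identified with the subset $\{s\}$. For group elements, $[x,y]=x^{-1}y^{-1}xy$. The group of right multiplications of $G$ is denoted by $R(G)$.
\end{notation}

\begin{definition}
A \emph{code} $\CC$ of a group $G$ is a list of subgroups and elements of $G$, and its \emph{size} is the length of the list. Let $\Aut(\CC)$ be the group of permutations $f$ of $G$ such that
\begin{equation}\label{EqRec}
f(Sx)=Sf(x)\quad\text{for all }x\in G
\end{equation}
holds for each member $S$ of $\CC$. A subset $S$ of $G$ is \emph{recognized} by $\CC$ if~\eqref{EqRec} holds for all $f\in\Aut(\CC)$. The code is \emph{complete} if it recognizes every element of $G$.
\end{definition}

Clearly $R(G)\leq\Aut(\CC)$. If $\CC$ is complete, then $f(g)=gf(1)$ for all $f\in\Aut(\CC)$ and $g\in G$, and so $\Aut(\CC)=R(G)$. A recognized set remains recognized when the code is enlarged.

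\begin{lemma}\label{LemRec}
Let $\CC$ be a code of $G$.
\begin{enumerate}[\rm(a)]
\item Products and intersections of recognized sets are recognized. In particular, the recognized elements form a subgroup.
\item Let $A$ and $B$ be recognized subgroups with $A\cap B=1$, and let $y$ be a recognized element. If $x\in A$ and $xy\in B$, then $x$ is recognized.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ and $T$ be recognized and $f\in\Aut(\CC)$. Then $f(STx)=\bigcup_{t\in T}Sf(tx)=STf(x)$. Since $f$ is injective, we also have $f((S\cap T)x)=Sf(x)\cap Tf(x)=(S\cap T)f(x)$. This proves~(a). In~(b), we have $A\cap By^{-1}=\{x\}$, so~(a) applies.
\end{proof}

\begin{lemma}\label{LemCore}
If $G$ has a complete code of size $k$, then $m_e(G)\leq5k+13$.
\end{lemma}

\begin{proof}
Let the code $\CC$ consist of subgroups $H_1,\dots,H_a$ and elements $s_1,\dots,s_b$. We may assume that no $s_j$ is the identity. Put $m=\max\{7,a+2b\}$. Let $\Sigma$ be the graph on $\{0,1,\dots,m\}$ whose edges are $\{0,3\}$, $\{0,4\}$ and the pairs $\{i,j\}$ with $1\leq i<j\leq m$ and $j-i\leq2$. It is connected and has $2m-1$ edges, each of which lies in a triangle.

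We claim that $\Aut(\Sigma)=1$. The only vertices of valency $5$ are $3$ and $4$. The neighbors of valency $2$ are $0$ and $1$ for the vertex $3$, and only $0$ for the vertex $4$. Hence every automorphism fixes $3$, $4$, $0$ and $1$, and then the remaining neighbor $2$ of $1$. For $3\leq i\leq m-2$, the vertex $i+2$ is the only neighbor of $i$ outside $\{0,\dots,i+1\}$. The claim follows by induction.

To construct $\Gamma$, start with a copy of $\Sigma$ on $\{x\}\times\{0,\dots,m\}$ for each $x\in G$. The union of these copies is the \emph{core}. Then add the following edges, called \emph{links}.
\begin{itemize}
\item For $1\leq i\leq a$ and each right coset $H_ix$, add a new \emph{coset vertex} and join it to all vertices of $H_ix\times\{i\}$.
\item For $1\leq j\leq b$ and $x\in G$, join $(x,a+2j-1)$ to $(s_jx,a+2j)$.
\end{itemize}
Each core vertex lies on at most one link, and no link has both ends in one copy of $\Sigma$. A triangle containing a link must therefore have a vertex at which both of its edges are links, and this is a coset vertex. But the neighbors of a coset vertex have the same second coordinate, and so are pairwise nonadjacent. Hence the edges lying in triangles are exactly the edges of the core.

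It follows that each $\alpha\in\Aut(\Gamma)$ permutes the copies of $\Sigma$. As $\Aut(\Sigma)=1$, there is a permutation $f$ of $G$ such that $\alpha$ maps $(x,i)$ to $(f(x),i)$ for all $x$ and $i$. Since $\alpha$ preserves the links, $f\in\Aut(\CC)=R(G)$. The coset vertices have distinct neighborhoods, so $f$ determines $\alpha$. Conversely, every right multiplication induces an automorphism of $\Gamma$. Thus $\Aut(\Gamma)\cong G$, and the number of edge orbits is at most $(2m-1)+a+b\leq5k+13$.
\end{proof}

A generating set is a complete code by Lemma~\ref{LemRec}. Hence
\begin{equation}\label{EqTrivial}
m_e(G)\leq5d(G)+13\leq5\log|G|+13.
\end{equation}

The lower bounds run in the opposite direction. A graph with few edge orbits is described by few subgroups and elements, and an automorphism of $G$ preserving these induces an automorphism of the graph. This is the method of~\cite{BGL,Goodman}. We need it in the following counting form.

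\begin{lemma}\label{LemCount}
Let $G$ be a $p$-group, and let $\pi$ be a homomorphism from $G$ onto an $\FF_p$-space $V$ of dimension $d$. Let $W\leq Z(G)\cap\ker\pi$ be elementary abelian of rank $w$. Suppose that
\[
\dim\pi(H)\cdot\big(w-\dim(H\cap W)\big)\leq b\quad\text{for every subgroup }H\text{ of }G.
\]
Then $(2b+w)\,m_e(G)\geq dw-b-\log_p|G|$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a graph with $\Aut(\Gamma)=G$ and with $e$ edge orbits. Its isolated vertices, if any, form a single orbit, so it has $s\leq2e+1$ vertex orbits. Choose representatives $v_1,\dots,v_s$ of these, with stabilizers $H_1,\dots,H_s$. For $1\leq k\leq e$, choose $g_k\in G$ such that the $k$th edge orbit contains $\{v_i,v_j^{g_k}\}$ for some $i$ and $j$.

Let $L$ be the space of linear maps $\lambda\colon V\to W$ that send each $\pi(H_i)$ into $H_i\cap W$ and kill each $\pi(g_k)$. Each $H_i$ imposes at most $b$ linear conditions, and each $g_k$ at most $w$. Therefore
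\begin{equation}\label{EqDim}
\dim L\geq dw-(2e+1)b-ew.
\end{equation}
For $\lambda\in L$, define $\widehat\lambda(g)=g\,\lambda(\pi(g))$. Since $W\leq Z(G)\cap\ker\pi$, the map $\widehat\lambda$ is an automorphism of $G$. It stabilizes each $H_i$ and fixes each $g_k$. Hence
\[
\alpha_\lambda\colon v_i^{\,g}\mapsto v_i^{\,\widehat\lambda(g)}\qquad(1\leq i\leq s,\ g\in G)
\]
is a well-defined permutation of the vertices. It sends the edge $\{v_i^{\,h},v_j^{\,g_kh}\}$ to the edge $\{v_i^{\,\widehat\lambda(h)},v_j^{\,g_k\widehat\lambda(h)}\}$, and so $\alpha_\lambda\in\Aut(\Gamma)$.

Suppose that $\alpha_\lambda=\alpha_\mu$, and let $g\in G$. Then $\lambda(\pi(g))\mu(\pi(g))^{-1}$ fixes a vertex in every orbit. As this element is central, it fixes all vertices and is trivial. Thus $\lambda=\mu$. We conclude that $|L|\leq|\Aut(\Gamma)|=|G|$, and the lemma follows from~\eqref{EqDim}.
\end{proof}

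\section{Groups with trivial Frattini subgroup}\label{SecFrattini}

We start with the construction for abelian groups from~\cite[Section~6]{BGL}, and include its short proof.

\begin{lemma}\label{LemAbelian}
For each abelian subgroup $A$ of $G$, some code of size at most $5$ recognizes all elements of $A$.
\end{lemma}

\begin{proof}
Write $A=\langle a_1\rangle\times\dots\times\langle a_r\rangle$, where the order of $a_{i+1}$ divides that of $a_i$. For $\varepsilon\in\{0,1\}$, let $i$ range over the integers with $1\leq i<r$ and $i\equiv\varepsilon\pmod2$. Let $A_\varepsilon$ be generated by the elements $a_{i+1}$, and $B_\varepsilon$ by the elements $a_{i+1}a_i$. If $\prod_i(a_{i+1}a_i)^{k_i}\in A_\varepsilon$, then $a_i^{k_i}=1$ and hence $a_{i+1}^{k_i}=1$ for each such $i$. Thus $A_\varepsilon\cap B_\varepsilon=1$. By Lemma~\ref{LemRec}, the code $A_0,A_1,B_0,B_1,a_1$ recognizes $a_1,\dots,a_r$ in turn.
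\end{proof}

\begin{proof}[Proof of Theorem~$\ref{ThmFrattini}$]
The socle $N$ of $G$ is a direct product of simple groups. Every finite simple group is generated by two elements~\cite{AG}, so $N$ is generated by two abelian subgroups. By Lemma~\ref{LemAbelian}, a code of size at most $10$ recognizes all elements of $N$. Add to it a subgroup $H$ that is minimal subject to $HN=G$. By minimality, $H\cap N\leq\Phi(H)$.

Suppose that $H$ contains a minimal normal subgroup $K$ of $G$. Then $K\leq H\cap N\leq\Phi(H)$. Since $\Phi(G)=1$, some maximal subgroup $Q$ of $G$ satisfies $G=KQ$. Then $H=K(H\cap Q)$, and so $H=H\cap Q$. This gives $K\leq Q$, a contradiction. Hence the conjugates of $H$ intersect trivially.

As $G=HN$, these conjugates are the subgroups $H^x=x^{-1}Hx$ with $x\in N$, and they are recognized by Lemma~\ref{LemRec}. Let $g\in G$. For each $x\in N$, we have $G=H^xN$, so $g\in H^xn_x$ for some $n_x\in N$. Then $\bigcap_{x\in N}H^xn_x=\{g\}$, and $g$ is recognized. Thus we have a complete code of size at most $11$, and Lemma~\ref{LemCore} applies.
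\end{proof}

\section{Upper bounds for $p$-groups}\label{SecUpper}

In this section, $G$ is a $p$-group, $V=G/\Phi(G)$, $d=d(G)=\dim V$, and $\pi\colon G\to V$ is the natural map. Say that elements $x_1,\dots,x_u$ are \emph{separated} from a subgroup $Y$ if their normal closure in $\langle x_1,\dots,x_u,Y\rangle$ meets $Y$ trivially. The next lemma uses two subgroups to recognize $u$ generators at once.

\begin{lemma}\label{LemIterate}
Let $\kappa\geq2$. Suppose that for every integer $u\geq1$, every subgroup $Y$ generated by $u$ elements, and every subspace $V_0$ of $V$ of codimension at least $(4u)^\kappa$, there are $x_1,\dots,x_u\in G$ that are separated from $Y$ and whose images in $V/V_0$ are linearly independent. Then $m_e(G)\leq260\,d^{1-1/\kappa}+13$.
\end{lemma}

\begin{proof}
Define the \emph{defect} of a code to be the codimension in $V$ of the image $V_0$ of its recognized elements. The empty code has defect at most $d$, and a code of defect $0$ is complete. We show that a code of defect $e\geq1$ can be enlarged by at most $15e^{1-1/\kappa}$ members to a code of defect less than $e/2$.

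If $e<2\cdot4^\kappa$, add $e$ elements whose images span $V/V_0$. This suffices because $e^{1/\kappa}<6$. Otherwise, put $u=\lfloor(e/2)^{1/\kappa}/4\rfloor$. Then
\[
u\geq1,\qquad(4u)^\kappa\leq e/2,\qquad e^{1/\kappa}/12\leq u\leq e^{1/\kappa}.
\]
Among all subgroups of $G$ generated by $u$ elements, choose $Y=\langle y_1,\dots,y_u\rangle$ of largest order, and add $y_1,\dots,y_u$ to the code.

Suppose that the current defect is at least $e/2$. Take $x_1,\dots,x_u$ as in the hypothesis, for the current subspace $V_0$, and let $N$ be their normal closure in $\langle x_1,\dots,x_u,Y\rangle$. Put
\[
A=\langle x_1,\dots,x_u\rangle\quad\text{and}\quad B=\langle x_1y_1,\dots,x_uy_u\rangle.
\]
Since $BN=YN$ and $Y\cap N=1$, we have $|B:B\cap N|=|Y|$. On the other hand, $|B|\leq|Y|$ by the choice of $Y$. Hence $B\cap N=1$, and so $A\cap B=1$. By Lemma~\ref{LemRec}(b), adding $A$ and $B$ to the code makes every $x_i$ recognized, and this lowers the defect by at least $u$.

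After at most $e/(2u)+1$ such steps, all with the same $Y$, the defect is less than $e/2$. The number of members added is at most $u+e/u+2\leq15e^{1-1/\kappa}$, as claimed. Repeating the process gives a complete code of size at most
\[
15\,d^{1-1/\kappa}\sum_{j\geq0}2^{-j/2}\leq52\,d^{1-1/\kappa}.
\]
Now apply Lemma~\ref{LemCore}.
\end{proof}

We use Chevalley's theorem~\cite[Chapter~I, \S2]{Serre}: polynomials over $\FF_p$ without constant terms have a nonzero common root if the sum of their degrees is less than the number of variables.

\begin{proof}[Proof of Theorem~$\ref{ThmDepth}$]
Let $G\leq1+J$ with $J^{D+1}=0$. We verify the hypothesis of Lemma~\ref{LemIterate} for $\kappa=2D$. Let $Y=\langle y_1,\dots,y_u\rangle$, and let $V_0$ have codimension at least $(4u)^{2D}$. The subalgebra $J_Y$ of $J$ generated by the elements $y_j-1$ has dimension at most $u+\dots+u^D\leq(2u)^D$. Fix a linear projection $\theta\colon J\to J_Y$.

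We choose $x_1,\dots,x_u$ in turn, with independent images in $V/V_0$, subject to the following condition on $x_i$:
\begin{itemize}
\item[$(*)$] $\theta$ kills every product with factors from $\{x_1-1,\dots,x_i-1,y_1-1,\dots,y_u-1\}$ in which $x_i-1$ occurs.
\end{itemize}
Products with more than $D$ factors vanish, so at most $(2u+1)^D\leq(3u)^D$ products need to be considered.

Suppose that $x_1,\dots,x_{i-1}$ have been chosen. Take $g_1,\dots,g_k\in G$ that map to a basis of $V/\langle V_0,\pi(x_1),\dots,\pi(x_{i-1})\rangle$. Then
\[
k>(16u^2)^D-u\geq D(6u^2)^D.
\]
Identify $\FF_p$ with $\{0,\dots,p-1\}$, and for $a\in\FF_p^k$ put
\[
x(a)=\prod_{j=1}^kg_j^{a_j}=\prod_{j=1}^k\sum_{l=0}^{p-1}\binom{a_j}{l}(g_j-1)^l.
\]
This is a polynomial in $a$ whose coefficients of degree $l\geq1$ lie in $J^l$, and $x(0)=1$. Hence, for $x_i=x(a)$, each product in $(*)$ is a polynomial in $a$ of degree at most $D$ without constant term. Thus $(*)$ amounts to at most $(3u)^D(2u)^D=(6u^2)^D$ equations over $\FF_p$ of this kind. By Chevalley's theorem there is a solution $a\neq0$, and we take $x_i=x(a)$.

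Let $I$ be the ideal generated by the elements $x_i-1$ in the algebra generated by all $x_i-1$ and $y_j-1$. By $(*)$, we have $\theta(I)=0$. The normal closure $N$ of $x_1,\dots,x_u$ in $\langle x_1,\dots,x_u,Y\rangle$ lies in $1+I$. If $y\in N\cap Y$, then $y-1\in J_Y\cap I$, and so $y-1=\theta(y-1)=0$. Therefore $x_1,\dots,x_u$ are separated from $Y$.
\end{proof}

\begin{remark}
For $d\geq2$, the inequality $d^{1/(2D)}\geq(\ln d)/(2D)$ turns Theorem~\ref{ThmDepth} into $m_e(G)=O(dD/\log d)$. Fix $\varepsilon>0$. It follows that $m_e(G)=O(\log|G|/\log\log|G|)$ for all $p$-groups with $\log|G|\geq\varepsilon dD$. Indeed, this is immediate when $d\geq\sqrt{\log|G|}$, and otherwise follows from~\eqref{EqTrivial}. So no such groups can improve the order of the lower bound in Theorem~\ref{ThmMain}.
\end{remark}

\section{Groups of class two}\label{SecTwo}

Throughout this section, $p$ is odd. Let $G$ be a $p$-group of class at most two. By the Baer correspondence~\cite{Baer}, the operation $x+y=xy[y,x]^{1/2}$ makes $G$ an abelian group, the commutator map is biadditive, and $xy=x+y+\frac12[x,y]$. Consequently, the subgroup generated by a set is the additive span of its elements and their pairwise commutators. Also, the natural map $\pi\colon G\to V=G/\Phi(G)$ is additive.

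\begin{proof}[Proof of Theorem~$\ref{ThmTwo}$\,{\rm(a)}]
We verify the hypothesis of Lemma~\ref{LemIterate} for $\kappa=3$. Let $Y=\langle y_1,\dots,y_u\rangle$, and let $V_0$ have codimension at least $(4u)^3$. The additive group of $Y$ has rank at most $u+\binom u2\leq u^2$. Choose an additive subgroup $B$ of $G$ that is maximal subject to $B\cap Y=0$. Every subgroup of order $p$ in the additive group $G/B$ then lies in the image of $Y$. Hence $G/B$ has rank at most $u^2$.

Suppose that $x_1,\dots,x_{i-1}$ have been chosen, where $i\leq u$. Let $K$ be the kernel of the additive map $G\to(G/B)^{u+i}$ induced by
\[
x\mapsto\big(x,\,[x,y_1],\dots,[x,y_u],\,[x,x_1],\dots,[x,x_{i-1}]\big).
\]
Then $G/K$ has rank at most $2u^3$, so $\pi(K)$ has codimension at most $2u^3$ in $V$. The subspace $\langle V_0,\pi(x_1),\dots,\pi(x_{i-1})\rangle$ has codimension greater than $2u^3$. We may therefore choose $x_i\in K$ whose image lies outside this subspace.

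The normal closure of $x_1,\dots,x_u$ in $\langle x_1,\dots,x_u,Y\rangle$ is the additive span of the elements $x_i$, $[x_i,y_j]$ and $[x_i,x_j]$. It lies in $B$, and so it meets $Y$ trivially.
\end{proof}

For the lower bound we choose the commutator map at random, following the counting method of Ol'shanskii~\cite{Olshanskii}. The point is to take a derived subgroup of rank about $d^{2/3}$.

\begin{proof}[Proof of Theorem~$\ref{ThmTwo}$\,{\rm(b)}]
Let $w=\lfloor d^{2/3}\rfloor$, $V=\FF_p^d$ and $W=\FF_p^w$. Choose an alternating bilinear map $\beta\colon V\times V\to W$ uniformly at random. Consider pairs $(U,W_0)$, where $U\leq V$ has dimension $u$, the subspace $W_0\leq W$ has codimension $k$, and $uk>8d$. For given $u$ and $k$ there are at most $p^{ud+kw}$ such pairs, and each satisfies $\beta(U,U)\subseteq W_0$ with probability $p^{-k\binom u2}$.

Since $k\leq w$, we have $u>8d^{1/3}$, and so $u^2>64w$. Hence
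\[
k\binom u2\geq\frac{ku^2}{8}+\frac{ku^2}{8}>ud+8kw.
\]
The probability that some pair satisfies $\beta(U,U)\subseteq W_0$ is therefore at most
\[
d\sum_{k\geq1}p^{-7kw}\leq2(w+1)^2\,3^{-7w}<1.
\]
Fix $\beta$ for which no pair does.

Let $G=V\times W$ with $(v,a)(v',a')=(v+v',a+a'+\frac12\beta(v,v'))$, and let $\pi$ be the projection to $V$. Then $G$ has exponent $p$, the subgroup $W$ is central, and commutators are given by $\beta$. Each subgroup $H$ satisfies $\beta(\pi(H),\pi(H))\subseteq H\cap W$, so Lemma~\ref{LemCount} applies with $b=8d$. It gives
\[
17d\,m_e(G)\geq(16d+w)\,m_e(G)\geq dw-8d-(d+w)\geq d(w-10).
\]
As $w>d^{2/3}-1$ and $|G|=p^{d+w}\leq p^{2d}$, this proves~(b).
\end{proof}

\section{$2$-groups that need many edge orbits}\label{SecMain}

We construct a $2$-group with $d$ generators and order $2^{O(d\log d)}$ in which any three elements that are independent modulo the Frattini subgroup generate a subgroup containing one fixed central subgroup of rank $d$. The multiplication is twisted by the Frobenius map, as in the Suzuki $2$-groups of Higman~\cite{Higman}. Because of the twist, products of length only about $\log d$ in two elements already span a whole layer.

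Throughout this section, let $r\geq13$ be a prime, and put
\[
F=\FF_{2^r},\qquad d=\lfloor r/4\rfloor,\qquad c=\lceil\log r\rceil.
\]
Let $\Tr\colon F\to\FF_2$ be the trace map, and fix an $\FF_2$-subspace $V$ of $F$ of dimension $d$. For $\mathbf v=(v_1,\dots,v_c)\in F^c$, write
\[
\mu(\mathbf v)=v_1v_2^{2}v_3^{4}\cdots v_c^{2^{c-1}}.
\]

\begin{lemma}\label{LemSpan}
If $x,y\in F$ are linearly independent over $\FF_2$, then the elements $\mu(\mathbf v)$ with $\mathbf v\in\{x,y\}^c$ span $F$ over $\FF_2$.
\end{lemma}

\begin{proof}
Let $\omega=y/x$. By binary expansion, the elements in question are $x^{2^c-1}\omega^j$ with $0\leq j<2^c$. Since $\omega\notin\FF_2$ and $r$ is prime, $1,\omega,\dots,\omega^{r-1}$ is a basis of $F$. The lemma follows as $2^c\geq r$.
\end{proof}

Let $R$ be the ring of expressions $a_0+a_1t+\dots+a_ct^c$ with $a_i\in F$, where $ta=a^2t$ for $a\in F$ and $t^{c+1}=0$. Each $t^kR=Rt^k$ is a two-sided ideal. For $a,b\in R$ and $k\geq1$, put
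\[
E(a,b)=\begin{pmatrix}a&b\\0&0\end{pmatrix}\quad\text{and}\quad J_k=\{E(a,b)\mid a\in t^kR,\ b\in t^{k-1}R\}.
\]
Since $E(a,b)E(a',b')=E(aa',ab')$, we have
\[
J_kJ_l\subseteq J_{k+l},\qquad J_{c+1}=\{E(0,bt^c)\mid b\in F\},\qquad J_{c+2}=0.
\]
Thus $1+J_1$ is a $2$-group, and $1+J_{c+1}$ is a central subgroup isomorphic to the additive group of $F$.

Given an $\FF_2$-linear map $\varphi\colon V\to F$, put $X_v=E(vt,\varphi(v))\in J_1$ for $v\in V$, and let
\[
P_\varphi=\{1+X_v+Y\mid v\in V,\ Y\in J_2\}.
\]
This is a subgroup of $1+J_1$, and $\pi\colon1+X_v+Y\mapsto v$ is a homomorphism from $P_\varphi$ onto $V$. Moreover,
\begin{equation}\label{EqOrder}
\log|P_\varphi|=d+(c-1)r+cr\leq2cr.
\end{equation}

\begin{lemma}\label{LemComm}
Let $x,y,z\in V$ and $\mathbf v\in\{x,y\}^c$. If $g_1,\dots,g_{c+1}\in P_\varphi$ satisfy $\pi(g_i)=v_i$ for $i\leq c$ and $\pi(g_{c+1})=z$, then
\[
[g_1,[g_2,\dots,[g_c,g_{c+1}]\dots]]=1+E\big(0,b(\mathbf v)t^c\big),\quad\text{where}\quad b(\mathbf v)=\mu(\mathbf v)\varphi(z)^{2^c}+\nu(\mathbf v),
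\]
and $\nu(\mathbf v)\in F$ depends only on $\mathbf v$, $x$, $y$, $z$, $\varphi(x)$ and $\varphi(y)$.
\end{lemma}

\begin{proof}
For $A\in J_k$ and $B\in J_l$, we have
\[
[1+A,1+B]=1+(1+A)^{-1}(1+B)^{-1}(AB-BA)\in1+(AB-BA)+J_{k+l+1}.
\]
As $J_{c+2}=0$, induction shows that the commutator in the lemma equals $1+X$, where $X$ is the iterated ring commutator of $X_{v_1},\dots,X_{v_c},X_z$ with the same bracketing. Expanding $X$ gives a sum of $2^c$ products, each containing these $c+1$ matrices in some order. For any $u_1,\dots,u_{c+1}\in V$,
\[
X_{u_1}\cdots X_{u_{c+1}}=E\big(0,u_1t\cdots u_ct\,\varphi(u_{c+1})\big)=E\big(0,\mu(u_1,\dots,u_c)\,\varphi(u_{c+1})^{2^c}t^c\big).
\]
So $\varphi$ enters a product only through its last factor. Exactly one term of the expansion has the innermost right-hand entry $X_z$ as its last factor, namely $X_{v_1}\cdots X_{v_c}X_z$. All other terms end in $X_x$ or $X_y$, and their sum gives $\nu(\mathbf v)$.
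\end{proof}

Let $K=\{b\in F\mid\Tr(\gamma b)=0\text{ for all }\gamma\in V\}$. The trace form is nondegenerate, so $F/K$ has dimension $d$, and its linear functionals are the maps $b+K\mapsto\Tr(\gamma b)$ with $\gamma\in V$.

\begin{lemma}\label{LemRandom}
There is a linear map $\varphi\colon V\to F$ such that, for all linearly independent $x,y,z\in V$, the elements $b(\mathbf v)+K$ with $\mathbf v\in\{x,y\}^c$ span $F/K$.
\end{lemma}

\begin{proof}
Choose $\varphi$ uniformly at random. Let $x,y,z\in V$ be linearly independent and $0\neq\gamma\in V$. Call $(x,y,z,\gamma)$ \emph{bad} if $\Tr(\gamma b(\mathbf v))=0$ for all $\mathbf v\in\{x,y\}^c$.

Condition on $\varphi(x)$ and $\varphi(y)$. Then every $\nu(\mathbf v)$ is fixed, while $\varphi(z)$ is uniformly distributed in $F$. If two values $\xi$ and $\xi'$ of $\varphi(z)$ both make the quadruple bad, then
\[
\Tr\big(\gamma\,\mu(\mathbf v)\,(\xi-\xi')^{2^c}\big)=0\quad\text{for all }\mathbf v\in\{x,y\}^c,
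\]
and Lemma~\ref{LemSpan} forces $\xi=\xi'$. Hence each quadruple is bad with probability at most $2^{-r}$. There are fewer than $2^{4d}\leq2^r$ quadruples, so for some $\varphi$ none is bad. For this $\varphi$ and any independent $x,y,z$, no nonzero functional on $F/K$ kills all the elements $b(\mathbf v)+K$.
\end{proof}

\begin{proposition}\label{PropMain}
There is a $2$-group $G$ of depth at most $c+1$ such that
\[
d(G)=d,\qquad\log|G|\leq2cr\qquad\text{and}\qquad m_e(G)\geq\frac{d-10c-2}{5}.
\]
\end{proposition}

\begin{proof}
Take $\varphi$ as in Lemma~\ref{LemRandom}. The set $I=\{E(0,bt^c)\mid b\in K\}$ is an ideal of $J_1$. Put
\[
P=P_\varphi/(1+I)\quad\text{and}\quad W=(1+J_{c+1})/(1+I)\cong F/K.
\]
Then $\pi$ induces a homomorphism from $P$ onto $V$, again denoted by $\pi$, and $W\leq Z(P)\cap\ker\pi$ is elementary abelian of rank $d$. By Lemmas~\ref{LemComm} and~\ref{LemRandom},
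\begin{equation}\label{EqThree}
\text{every subgroup }H\text{ of }P\text{ with }\dim\pi(H)\geq3\text{ contains }W.
\end{equation}

Let $G\leq P$ be generated by $d$ elements that map to a basis of $V$. Then $d(G)=d$, and $W\leq G$ by~\eqref{EqThree}, since $d\geq3$. The group $G$ embeds in $1+J_1/I$ and so has depth at most $c+1$. By~\eqref{EqOrder}, $\log|G|\leq2cr$.

By~\eqref{EqThree}, the hypothesis of Lemma~\ref{LemCount} holds for $G$ with $w=d$ and $b=2d$. Using $r\leq4d+3\leq5d$, we obtain
\[
5d\,m_e(G)\geq d^2-2d-2cr\geq d(d-2-10c).\qedhere
\]
\end{proof}

The main theorem now follows by choosing $r$.

\begin{proof}[Proof of Theorem~$\ref{ThmMain}$]
The upper bound is~\eqref{EqTrivial}. For large $n$, let $r$ be the largest prime with $2r\lceil\log r\rceil\leq\log n$. By the prime number theorem,
\[
r=(1+o(1))\,\frac{\log n}{2\log\log n}.
\]
Proposition~\ref{PropMain} gives a $2$-group $G$ with $|G|\leq n$ and
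\[
m_e(G)\geq\frac r{20}-O(\log r)=\Big(\frac1{40}-o(1)\Big)\frac{\log n}{\log\log n}.
\]
This exceeds $\log n/(41\log\log n)$ for all sufficiently large $n$.
\end{proof}

\end{document}
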